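# A short proof of the Kontsevich–Suhov theorem on SLE measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich and Suhov proved that chordal $\mathrm{SLE}_\kappa$, $0<\kappa\le4$, extends to a conformally covariant family of measures on simple arcs in arbitrary bordered surfaces, with values in a determinant line bundle. We give a short proof. Green's formula expresses the transition function of the bundle as an integral over one fixed contour. Along the Loewner chain, the same integral is a primitive of the Schwarzian term in the restriction martingale. The proof uses no degenerating surfaces, no Brownian loop measure and no regularised determinants.

## 1. Introduction

Let $\Sigma$ be a conformal surface with boundary, not necessarily compact, orientable or of finite type. Let $x\ne y$ be points of $\partial\Sigma$. The space $\mathrm{Int}_{x,y}(\Sigma)$ of simple arcs from $x$ to $y$ carries oriented real line bundles $|\mathrm{Tan}|$ and $|\mathrm{Det}|$, recalled in Section 2.

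**Theorem** (Kontsevich–Suhov [KS, Theorem 1]). *Let $0<\theta\le1$ and*
$$c=(3-2\theta)\Big(3-\frac2\theta\Big),\qquad h=\frac{3/\theta-2}{4}.$$
*There is a non-zero family of locally finite measures $\lambda_{\Sigma,x,y}$ on $\mathrm{Int}_{x,y}(\Sigma)$, with values in $|\mathrm{Tan}|^{-h}\otimes|\mathrm{Det}|^{c}$, such that*
$$\xi^*\lambda_{\Sigma',\xi(x),\xi(y)}=\lambda_{\Sigma,x,y}$$
*for every conformal embedding $\xi:\Sigma\hookrightarrow\Sigma'$.*

### Known proofs

I know of two routes. Both glue the SLE laws of simply connected subdomains, and both compare these laws through the local martingale of Lawler, Schramm and Werner [LSW]. That martingale is a power of a derivative times the exponential of an integrated Schwarzian. The main work is to identify its terminal value with the transition function of the bundle.

1. Kontsevich and Suhov first make the identification at finite time, using singular metrics and Schiffer variations [KS, §§3.1–3.3]. As the curve reaches its endpoint, the doubled slit domain pinches into two spheres. Passing to this limit requires determinant lines of nodal surfaces and asymptotics of moduli of annuli [KS, §3.4].

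2. The later, now standard, route interprets the integrated Schwarzian as a mass of Brownian loops [LW; L2, Lecture 4]. Lawler [L3] and Dubédat [D2] glue the measures in this form. To reach the theorem as stated, one must still convert loop masses into the Liouville action that defines $|\mathrm{Det}|$. This goes through $\zeta$-regularised determinants and the Polyakov–Alvarez formula; see [D1, D2], and [BD] for loops.

Each route also needs a geometric argument showing that the derivative tends to $1$ ([KS, Lemma 5.5], [LSW, §6]). Recent work on uniqueness [X] and on the universality of the anomaly [MP] addresses different questions.

### What is new

The contribution is the proof, which makes three simplifications.

- The transition function is computed once, for the completed curve, by Green's formula with smooth metrics (Lemma 1). The resulting contour integral also appears in [KS, Lemma 3.4], where it is derived with singular metrics and used only for an infinitesimal variation.
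- The same integral, on a contour that does not move, is differentiated along the whole Loewner chain by one residue. Its terminal value is given by Carathéodory's kernel theorem (Lemma 3). This replaces both the degeneration analysis and the passage through loop measures and spectral theory.
- The limit of the derivative is read off from the additivity of capacity (inequality (8)), with no geometric estimate.

The Loewner and Itô computations are those of [LSW], and the use of Girsanov's theorem is standard (see [KS, L2]). The gluing and the reduction to one-sided hulls follow [KS]. All these steps are proved below. The only substantial outside input is the Rohde–Schramm theorem that SLE is a simple curve, which both earlier routes also use.

## 2. Definitions and standard facts

The definitions are those of [KS, §§2.2, 2.3, 4.1], written for simply connected neighbourhoods. Conformal maps between surfaces may reverse orientation. An embedding takes the boundary near $x$ and $y$ into the boundary.

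**Intervals and strips.** An *interval* is an unparametrised simple arc from $x$ to $y$ that otherwise avoids $\partial\Sigma$. Intervals carry the Hausdorff topology.

A *strip* is a simply connected domain $D\subset\Sigma\setminus\partial\Sigma$ containing all interior points sufficiently close to $x$ or $y$. Let $\mathrm{Int}(D)$ be the open set of intervals that lie in $D$ apart from their endpoints. By the Schoenflies theorem, every neighbourhood of an interval $\gamma$ contains a strip $D$ with $\gamma\in\mathrm{Int}(D)$.

A *chart* of a strip is a conformal bijection $D\to\mathbb H$ sending $x,y$ to $0,\infty$. It extends to $x$ and $y$ by reflection. It is unique up to dilations and $z\mapsto-\bar z$.

**The bundle $|\mathrm{Tan}|$.** Its fibre is $|T_x\partial\Sigma|\otimes|T_y\partial\Sigma|$. Pull back $|\partial_z|$ at $0$ and $|\partial_{1/z}|$ at $\infty$ by a chart of $D$. Their product $\omega_D$ does not depend on the chart.

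**Determinant lines.** Let $U$ be a conformal disc. A uniformisation $z:U\to\mathbb H$ identifies its double with the Riemann sphere. A *metric on $U$* will mean a conformal metric $\rho=e^{2\sigma}|dz|^2$ that extends by reflection to a smooth metric on this sphere. The line $|\det|_U$ is spanned by positive vectors $[\rho]$, related by
$$\log\frac{[\rho_2]}{[\rho_1]}=\frac1{48\pi}\int_{\mathbb C}(\sigma_2-\sigma_1)\,\Delta(\sigma_1+\sigma_2).\tag{1}$$
The right side is half the Liouville action of the double [KS, (2.1), (2.8), (2.11)].

The round metric $4|dz|^2/(1+|z|^2)^2$ defines a vector $v_U$. It does not depend on $z$, because the Möbius group has no non-trivial positive character. Disjoint unions of discs correspond to tensor products of lines.

**The bundle $|\mathrm{Det}|$.** Its fibre at $\gamma\in\mathrm{Int}(D)$ is $|\det|_D/|\det|_{D\setminus\gamma}$. The fibres given by two strips $D'$ and $D$ are identified as follows. Take metrics $\rho_1$ on $D'$ and $\rho_3$ on $D$ that agree on a neighbourhood of $\gamma$ in $\Sigma$. Alter both in the same way, within a compact subset of that neighbourhood, to get metrics $\rho_2$ on $D'\setminus\gamma$ and $\rho_4$ on $D\setminus\gamma$. Then
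$$[\rho_1]/[\rho_2]=[\rho_3]/[\rho_4].\tag{2}$$
This is the identification by "neutral collections" of [KS, Remark 2.2 and §4.2.3]. It is independent of the choices because the integrand in (1) is local.

If $L$ and $R$ are the two components of $D\setminus\gamma$, put
$$s_D(\gamma)=v_D/(v_L\otimes v_R).$$
The topology of $|\mathrm{Det}|$ is the one in which these sections are continuous.

**Standard facts.** Besides stochastic calculus [RY], we use the following.

**(F1)** [L1, §3.4] A *hull* is a bounded, relatively closed set $K\subset\mathbb H$ such that $\mathbb H\setminus K$ is a simply connected domain. There is a unique holomorphic bijection $g_K:\mathbb H\setminus K\to\mathbb H$ of the form
$$g_K(z)=z+2\operatorname{cap}(K)/z+O(z^{-2}).$$
It satisfies $\operatorname{Im}g_K(z)\le\operatorname{Im}z$. Hence $\operatorname{cap}(K)\ge0$, and $0<g_K'\le1$ on $\mathbb R\setminus\overline K$.

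**(F2)** (Loewner; [L1, §4.1]) An interval from $0$ to $\infty$ in $\mathbb H$ can be parametrised by $t=\operatorname{cap}\gamma(0,t]\in[0,T)$, where $T\le\infty$. Put $g_t=g_{\gamma(0,t]}$. The *driving function* $W_t=g_t(\gamma(t))$ is continuous, and $\partial_tg_t=2/(g_t-W_t)$. In particular, $W|_{[0,t]}$ determines $\gamma[0,t]$.

**(F3)** (Carathéodory; [P, Theorem 1.8]) Suppose simply connected domains containing $1$ converge to a domain $\Omega\ne\mathbb C$ in the kernel sense. Normalise their Riemann maps onto $\mathbb C\setminus(-\infty,0]$ to fix $1$ with positive derivative. These maps converge locally uniformly to that of $\Omega$. For decreasing domains, the kernel is the component containing $1$ of the interior of the intersection.

**(F4)** (Rohde–Schramm [RS]) Let $0<\kappa\le4$ and let $B$ be standard Brownian motion. Almost surely, $\sqrt\kappa B$ drives an interval from $0$ to $\infty$, with $T=\infty$.

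Throughout, $\kappa=4\theta$, so that
$$h=\frac{6-\kappa}{2\kappa}>0,\qquad c=(3\kappa-8)h.$$
The law in (F4) is invariant under dilations and $z\mapsto-\bar z$, by the scaling and symmetry of $B$. Its pullback by a chart is therefore a well-defined probability measure $\mu_D$ on $\mathrm{Int}(D)$.

## 3. The transition function

In Sections 3–5, fix a hull $A$ with $\overline A\cap\mathbb R\subset(0,\infty)$. Let $D=\mathbb H\setminus A$, with chart $\phi=g_A-g_A(0)$. All maps are extended by Schwarz reflection.

Let $\gamma\in\mathrm{Int}(D)$ and $\tilde\gamma=\phi(\gamma)$. Let $R$ and $\tilde R$ be the components of $\mathbb H\setminus\gamma$ and $\mathbb H\setminus\tilde\gamma$ to the right of the curves. Thus $A\subset R$ and $\tilde R=\phi(R\setminus A)$. Choose holomorphic bijections $\psi:R\to\mathbb H$ and $\tilde\psi:\tilde R\to\mathbb H$ fixing $0$ and $\infty$.

Let $\Omega$ be the simply connected domain formed by $R$, its mirror image and $(0,\infty)$. Fix a smooth counterclockwise Jordan curve $C\subset\Omega$ that is symmetric about $\mathbb R$ and surrounds $\overline A$. Then:

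- $\psi$ is univalent on and inside $C$;
- $\phi$ is univalent on and outside $C$;
- $\tilde\psi$ is univalent on and inside $\phi(C)$.

For real functions near $C$, with $n$ the outward normal, put
$$\{p,q\}=\oint_C(p\,\partial_nq-q\,\partial_np)\,|dz|.$$
This pairing is antisymmetric and invariant under holomorphic changes of coordinate. If $P$ and $Q$ are holomorphic near $C$, the Cauchy–Riemann equations and integration by parts give
$$\{\operatorname{Re}P,\operatorname{Re}Q\}=\operatorname{Im}\oint_CP\,dQ.\tag{3}$$

For $f$ univalent on and inside $C$, and $\tilde f$ univalent on and inside $\phi(C)$, define
$$E(f,\tilde f)=\frac1{48\pi}\Big\{\log|(\tilde f\circ\phi)'|,\ \log\Big|\frac{\phi'}{f'}\Big|\Big\}
=\frac1{48\pi}\operatorname{Im}\oint_C\log(\tilde f\circ\phi)'\;d\log\frac{\phi'}{f'}.\tag{4}$$
The logarithms are single-valued, since each of $f',\tilde f',\phi'$ is holomorphic and non-zero on one side of the relevant contour in the sphere. Additive constants in the logarithms do not contribute. So $E$ is unchanged when $f$ or $\tilde f$ is followed by an affine map. It is also continuous under uniform convergence near the contours.

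**Lemma 1.** $s_D(\gamma)=e^{E(\psi,\tilde\psi)}\,s_{\mathbb H}(\gamma)$.

*Proof.* For a smooth metric on the sphere, $\sigma+2\log|z|$ is smooth at $\infty$. Call its value there $\ell$. Green's formula on large discs gives
$$\int_{\mathbb C}(\sigma_2\Delta\sigma_1-\sigma_1\Delta\sigma_2)=-4\pi(\ell_2-\ell_1).$$
Hence (1) can be rewritten, with an absolute constant, as
$$48\pi\log\frac{[\rho]}{v_U}=\int_{\mathbb C}\sigma\Delta\sigma-4\pi\ell+\text{const}.\tag{5}$$

Apply (2) with $D'=\mathbb H$. Choose $\rho_1=\rho_3$ on and outside $C$, and make the alteration outside $C$. The metrics $\rho_2$ and $\rho_4$ then agree to the left of $\gamma$, so that component cancels. Four discs remain, on which we write $\rho_j=e^{2\sigma_j}|dz_j|^2$:

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| disc | $\mathbb H$ | $R$ | $D$ | $R\setminus A$ |
| coordinate $z_j$ | $z$ | $\psi$ | $\phi$ | $\tilde\psi\circ\phi$ |

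The map $\tilde\psi\circ\phi\circ\psi^{-1}$ sends $\mathbb H\setminus\psi(A)$ onto $\mathbb H$ and fixes $\infty$. Rescale $\tilde\psi$ so that this map, like $\phi$, is $z+O(1)$ at infinity.

The curve $z_j(C)$ cuts the $j$-th sphere into an inner cap and an outer cap, the latter containing $\infty$. By our choice of metrics, the coordinate changes are isometries between:

- the inner caps of spheres $1,2$, and those of spheres $3,4$;
- the outer caps of spheres $1,3$, and those of spheres $2,4$.

On a cap shared by spheres $i$ and $j$, the function $\sigma_i-\sigma_j=\log|dz_j/dz_i|$ is harmonic. On an outer cap it is also harmonic at $\infty$ and vanishes there. Therefore $\ell_1=\ell_3$ and $\ell_2=\ell_4$. Moreover, by Green's formula,
$$\int_{\rm cap}(\sigma_i\Delta\sigma_i-\sigma_j\Delta\sigma_j)
=\int_{\rm cap}(\sigma_i\Delta\sigma_j-\sigma_j\Delta\sigma_i)=\pm\{\sigma_i,\sigma_j\},$$
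with $+$ for an inner cap and $-$ for an outer cap. There is no boundary term at $\infty$. Now (2) and (5) give
$$\begin{aligned}
48\pi\log\frac{s_D}{s_{\mathbb H}}
&=\int\sigma_1\Delta\sigma_1-\int\sigma_2\Delta\sigma_2-\int\sigma_3\Delta\sigma_3+\int\sigma_4\Delta\sigma_4\\
&=\{\sigma_1,\sigma_2\}+\{\sigma_4,\sigma_3\}-\{\sigma_1,\sigma_3\}-\{\sigma_4,\sigma_2\}\\
&=\{\sigma_1-\sigma_4,\ \sigma_2-\sigma_3\}.
\end{aligned}$$
Along $C$ the four metrics agree, together with their derivatives. So we may substitute $\sigma_1-\sigma_4=\log|(\tilde\psi\circ\phi)'|$ and $\sigma_2-\sigma_3=\log|\phi'/\psi'|$. ∎

This also confirms two facts implicit in the definitions. The rule (1) is transitive, by (5). The ratio $s_D/s_{\mathbb H}$ is continuous in $\gamma$, by (F3), because Hausdorff convergence of intervals implies kernel convergence of the domains $\Omega$.

## 4. The same integral along the Loewner chain

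Parametrise $\gamma\in\mathrm{Int}(D)$ as in (F2). Let $\tilde g_t$, $\tilde W_t$ and $u(t)$ be the map, driving value and capacity of $\phi(\gamma(0,t])$. Put
$$\phi_t=\tilde g_t\circ\phi\circ g_t^{-1}=g_{g_t(A)}-g_A(0).\tag{6}$$
The second equality follows from the uniqueness in (F1). The map $\phi_t$ is univalent on and outside $g_t(C)$. The point $W_t$ lies outside $g_t(C)$, and $\tilde W_t=\phi_t(W_t)$. Write
$$a_t=\phi_t'(W_t)\in(0,1],\qquad N_t=\frac{\phi_t''}{\phi_t'}(W_t),\qquad S_t=\Big(\frac{\phi_t''}{\phi_t'}\Big)'(W_t)-\frac12N_t^2.$$
Thus $S_t$ is the Schwarzian derivative of $\phi_t$ at $W_t$.

**Lemma 2.** *We have $u'(t)=a_t^2$. Outside $g_t(C)$, the map $\phi_t$ and its derivatives in $w$ are $C^1$ in $t$, and*
$$\partial_t\phi_t(w)=\frac{2a_t^2}{\phi_t(w)-\phi_t(W_t)}-\frac{2\phi_t'(w)}{w-W_t}.\tag{7}$$
*Moreover,*
$$\int_0^T(1-a_t^2)\,dt\le\operatorname{cap}(A).\tag{8}$$

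*Proof.* For $w$ outside $g_t(C)$, Cauchy's formula reads
$$\phi_t(w)=w-g_A(0)-\frac1{2\pi i}\oint_C\frac{\tilde g_t\circ\phi}{g_t-w}\,dg_t.\tag{9}$$
In particular, $a_t$ is continuous.

For a moment use $t+u(t)$ as the time variable, so that $t$ and $u$ are both Lipschitz, and denote time derivatives by dots. At almost every time, (F2) and the chain rule give
$$\dot\phi_t(w)=\frac{2\dot u}{\phi_t(w)-\phi_t(W_t)}-\frac{2\dot t\,\phi_t'(w)}{w-W_t}$$
near $g_t(C)$. By (9), the left side is holomorphic outside $g_t(C)$. So the identity extends to that region, and the residue at $W_t$ vanishes. This says $\dot u=a_t^2\,\dot t$. Hence $u$ is a $C^1$ function of $t$ with $u'=a_t^2$. The stated regularity follows from (9), and (7) holds for all $t$.

Finally, compare the coefficients of $1/z$ in $\tilde g_t\circ\phi=\phi_t\circ g_t$. This gives
$$t-u(t)=\operatorname{cap}(A)-\operatorname{cap}(g_t(A))\le\operatorname{cap}(A),$$
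which proves (8). ∎

**Lemma 3.** *We have $E(g_t,\tilde g_t)=\frac16\int_0^tS_r\,dr$, and this tends to $E(\psi,\tilde\psi)$ as $t\to T$.*

*Proof.* Dots now denote $t$-derivatives. Put
$$p=\log|g_t'|,\qquad q=\log|(\tilde g_t\circ\phi)'|,\qquad q_0=\log|\phi'|.$$
Then $48\pi E=\{q,q_0-p\}$, which vanishes at $t=0$.

The functions $p$ and $\dot p$ are harmonic inside $C$. In the coordinate $\phi$, the functions $q-q_0$ and $\dot q$ are harmonic inside $\phi(C)$. So $\{\dot p,p\}=\{\dot q,q-q_0\}=0$, and
$$48\pi\dot E=\{\dot q,q_0-p\}+\{\dot p,q\}=\{\dot p+\dot q,\ q-p\}.$$
In the coordinate $w=g_t(z)$ we have $q-p=\log|\phi_t'|$. Loewner's equation and (3) therefore give
$$48\pi\dot E=-2\operatorname{Im}\oint_{g_t(C)}\left[\frac1{(w-W_t)^2}+\frac{a_t^2}{(\phi_t(w)-\phi_t(W_t))^2}\right]\frac{\phi_t''(w)}{\phi_t'(w)}\,dw.$$
The integrand is $O(w^{-2})$ at infinity, and its only pole outside the contour is $W_t$. There the square bracket equals
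$$\frac2{(w-W_t)^2}-\frac{N_t}{w-W_t}+O(1),$$
so the residue is $2S_t$. Since the pole is outside the contour, the integral is $-4\pi iS_t$. Hence $\dot E=S_t/6$.

For the limit, let $\Omega_t$ consist of $\mathbb H\setminus\gamma(0,t]$, its mirror image and $(0,\infty)$. These domains decrease, with kernel $\Omega$. The map $g_t$ sends $\Omega_t$ onto the complement of a real half-line $(-\infty,b_t]$. By (F3), after affine normalisation, $g_t\to\psi$ locally uniformly on $\Omega$. In the same way, after affine normalisation, $\tilde g_t\to\tilde\psi$. The functional (4) is continuous and ignores these normalisations. ∎

## 5. Comparing the two SLE laws

**Lemma 4.** *On $\mathrm{Int}(D)$ we have $\mu_D=\phi'(0)^{-h}\,e^{-cE(\psi,\tilde\psi)}\,\mu_{\mathbb H}$.*

*Proof.* We work with curves parametrised by capacity; forgetting the parametrisation is measurable. Let $\gamma$ be driven by $W=\sqrt\kappa B$ under a probability measure $\mathbb P$. Until $\gamma$ meets $A$, define
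$$M_t=a_t^h\exp\Big(-\frac c6\int_0^tS_r\,dr\Big).$$
Formula (7) and $u'=a_t^2$ hold up to that time, since an initial arc in $D$ can be completed to an interval in $D$.

*The local martingale.* Expanding (7) at $w=W_t$ gives
$$(\partial_t\phi_t)(W_t)=-3a_tN_t,\qquad(\partial_t\log\phi_t')(W_t)=-\tfrac43S_t-\tfrac32N_t^2.$$
The function $\phi_t(w)$ is adapted, analytic in $w$ and $C^1$ in $t$, so Itô's formula applies. Using $\kappa h=3-\kappa/2$, we get
$$d\tilde W_t=a_t\,(dW_t-\kappa hN_t\,dt),\tag{10}$$
$$d\log a_t=N_t\,dW_t+\Big(\frac{3\kappa-8}6S_t-\frac{\kappa h}2N_t^2\Big)dt.$$
Since $c=(3\kappa-8)h$, it follows that
$$dM_t=hN_tM_t\,dW_t.\tag{11}$$

*Localisation.* Fix an integer $n\ge1$. Let $\tau$ be the first time at which $M_t\ge n$ or $\operatorname{dist}(\gamma(t),A)\le1/n$, with $\tau=\infty$ if there is none. Let $X_n\subset\mathrm{Int}(D)$ be the set of intervals with $\tau=\infty$.

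Each interval in $D$ stays at positive distance from $A$. Along it $M_t$ is bounded, by $a_t\le1$ and Lemma 3. Hence the sets $X_n$ increase to $\mathrm{Int}(D)$, and it suffices to prove the formula on $X_n$.

*Change of measure.* By (11), $M_{t\wedge\tau}$ is a bounded martingale. It converges almost surely to a limit $M_\tau$, and $\mathbb Q=(M_\tau/M_0)\,\mathbb P$ is a probability measure.

By Girsanov's theorem, (10) and (11), the process $\tilde W_{t\wedge\tau}$ is a local martingale under $\mathbb Q$. Its quadratic variation is $\kappa\int_0^{t\wedge\tau}a_r^2\,dr=\kappa\,u(t\wedge\tau)$. By the Dambis–Dubins–Schwarz theorem, on an enlarged probability space,
$$\tilde W_{t\wedge\tau}=\sqrt\kappa\,\tilde B_{u(t\wedge\tau)}$$
for a standard $\mathbb Q$-Brownian motion $\tilde B$.

Let $\eta$ be the image under $\phi^{-1}$ of the interval driven by $\sqrt\kappa\tilde B$. It has law $\mu_D$, and by (F2) it agrees with $\gamma$ up to time $\tau$. If $\tau=\infty$, then $\eta=\gamma$. If $\tau<\infty$, then neither curve belongs to $X_n$. So for measurable $Y\subset X_n$,
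$$\mu_D(Y)=\mathbb Q(\eta\in Y)=\mathbb Q(\gamma\in Y)=\phi'(0)^{-h}\,\mathbb E\big[M_\infty\mathbf 1_{\gamma\in Y}\big].$$

*The terminal value.* Almost surely on $\{\tau=\infty\}$, both $M_t$ and $\int_0^tS_r\,dr$ converge, the latter by Lemma 3. Since $h>0$, $a_t$ converges too. As $T=\infty$, inequality (8) forces its limit to be $1$. Lemma 3 now gives $M_\infty=e^{-cE(\psi,\tilde\psi)}$. ∎

## 6. Proof of the theorem

For each strip $D$ in $(\Sigma,x,y)$, define a measure on $\mathrm{Int}(D)$ with values in $|\mathrm{Tan}|^{-h}\otimes|\mathrm{Det}|^c$ by
$$\lambda_D=\mu_D\cdot\omega_D^{-h}\otimes s_D^{\,c}.$$

We claim that $\lambda_D=\lambda_{D'}$ on $\mathrm{Int}(D)$ whenever $D\subset D'$. Using a chart, assume $D'=\mathbb H$. Then $D=\mathbb H\setminus A$ for a hull $A$ with $0\notin\overline A$.

Suppose first that $\overline A\cap\mathbb R\subset(0,\infty)$. Since $\phi(z)=z+O(1)$ at infinity, we have $\omega_D=\phi'(0)^{-1}\omega_{\mathbb H}$. Lemmas 1 and 4 give
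$$\lambda_D=\phi'(0)^he^{cE(\psi,\tilde\psi)}\mu_D\cdot\omega_{\mathbb H}^{-h}\otimes s_{\mathbb H}^{\,c}=\lambda_{\mathbb H}\qquad\text{on }\mathrm{Int}(D).$$
The case $\overline A\cap\mathbb R\subset(-\infty,0)$ follows by reflecting the chart. In general, any interval in $D$ splits $A$ into a left hull $A_-$ and a right hull $A_+$. Apply the two special cases to the inclusions $D\subset\mathbb H\setminus A_+\subset\mathbb H$. This proves the claim.

The open sets $\mathrm{Int}(D)$ cover the second countable space $\mathrm{Int}_{x,y}(\Sigma)$. Each overlap $\mathrm{Int}(D_1)\cap\mathrm{Int}(D_2)$ is a countable union of sets $\mathrm{Int}(D)$ with $D\subset D_1\cap D_2$. On each of these, $\lambda_{D_1}=\lambda_D=\lambda_{D_2}$ by the claim. So the measures $\lambda_D$ glue to a unique measure $\lambda_{\Sigma,x,y}$.

On each $\mathrm{Int}(D)$, this measure is a probability measure times a continuous positive section. It is therefore locally finite, and it is non-zero whenever $\mathrm{Int}_{x,y}(\Sigma)$ is non-empty.

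Finally, a conformal embedding $\xi$ maps each strip $D$ onto a strip $\xi(D)$. The objects $\mu_D$, $\omega_D$ and $s_D$ depend only on the marked strip, and not on an orientation. So $\xi^*\lambda_{\xi(D)}=\lambda_D$ for every $D$, and hence
$$\xi^*\lambda_{\Sigma',\xi(x),\xi(y)}=\lambda_{\Sigma,x,y}.\qquad\blacksquare$$
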